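\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Eigenvalue estimates under semigroup domination]{A variational proof of eigenvalue estimates\\ under semigroup domination}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Rozenblum and Frank which transfers Lieb--Thirring-type bounds from a non-magnetic to a magnetic operator. The proof uses bounded Birman--Schwinger operators and the uniqueness of the minimizer of a quadratic functional. It covers singular perturbations and gives the same constant. We also show that this constant can be lowered for all moments of positive order.
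\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the effect of a magnetic field on bounds for the negative eigenvalues of a Schr\"odinger operator. The model case is the pair $H=-\Delta$ and $M=(-i\nabla-\mathbf A)^2$ in $L_2(\R^d)$, whose semigroups are linked by the diamagnetic inequality
\begin{equation}\label{eq:dom}
|\exp(-tM)f|\leq \exp(-tH)|f| \quad\text{a.e.}
\end{equation}
Because of \eqref{eq:dom}, the spectrum of $M+V$ starts no lower than that of $H+V$. The number and the sum of the negative eigenvalues admit no such comparison \cite{AvHeSi}. Nevertheless, \emph{bounds} on these quantities by a power of the coupling constant, such as those of Lieb and Thirring \cite{LiTh}, do pass from $H$ to $M$ at the cost of an explicit factor. Rozenblum \cite{Ro} discovered this for the number of eigenvalues. Frank extended it to moments, first for potentials \cite{Fr1} and then for abstract perturbations $-G^*G$, which may be concentrated on a null set \cite[Thm.~2.2]{Fr2}. The last result is Theorem~\ref{main} below, and our aim is to simplify its proof.

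Let us recall how the proof in \cite{Fr2} goes. The Birman--Schwinger operators of $H$ and $M$ are inverted on the closures of their ranges. The unbounded inverses generate two new semigroups on two possibly different subspaces, and the main point is that one of them dominates the other. This is taken from \cite{Ro}. It involves a resolvent identity, a regularization of $G$, the form criteria for positivity and domination of semigroups (see \cite[Ch.~2]{Ou}), each used in both directions, and a passage from resolvents back to semigroups. For potentials, the version in \cite{Fr1} uses a density argument and the product formulas of Trotter and Euler.

We shall need none of these steps, for two reasons. First, the new semigroups can be avoided. If one adds $sG^*G$ to $H$ and $M$ \emph{before} forming the Birman--Schwinger operators, then the traces of their powers are already averages of the counting functions over the coupling constant. The exponential enters only at the end, through the scalar limit $(1+x/p)^{-p}\to e^{-x}$. Second, each of these bounded operators is obtained by minimizing a quadratic functional. Interchanging the moduli of the two minimizers wherever they are in the wrong order does not raise the sum of the functionals. By uniqueness, they were in the right order to begin with.

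The plan of combining the Birman--Schwinger principle with a comparison of Hilbert--Schmidt norms and an average over the coupling constant is that of \cite{Ro,Fr1,Fr2}, and our bounded operators occur there, in an intermediate step, as resolvents. The interchange inequality (Lemma~\ref{exchange}) is known in the theory of nonlinear semigroups on real spaces as a criterion for domination. It goes back to Barth\'elemy \cite{Ba}; see also \cite[Thm.~2.2]{ChCl} and, for a version allowing non-injective maps like our $G$, \cite{ChHaKe}. We prove it directly, by the classical argument of Beurling and Deny \cite{BeDe}. Beyond this we use only the spectral theorem, the variational principle and the fact that Hilbert--Schmidt operators have square integrable kernels.

The whole proof is contained in Section~\ref{sec:abs}. Section~\ref{sec:improve} is a supplement. There we show that the smaller constant obtained in \cite[Thm.~2.7]{Fr2} for $G=I$ is valid for every $G$.

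\section{The abstract theorem}\label{sec:abs}

\subsection{Setting and main result}\label{sec:setting}

Throughout, $X$ and $Y$ are sigma-finite measure spaces. The operators $H$ and $M$ are self-adjoint and non-negative in $L_2(X)$, have quadratic forms $h$ and $m$, and satisfy \eqref{eq:dom} for all $t>0$ and $f\in L_2(X)$.

The perturbation is given by a linear map $G$, not necessarily closable, from a subspace $\dom G\subset L_2(X)$ containing $\dom h$ and $\dom m$ into $L_2(Y)$. We assume that
\begin{equation}\label{eq:g}
|u|\in\dom G \quad\text{and}\quad |Gu|=G|u| \qquad\text{for all } u\in\dom G\,,
\end{equation}
and that $\|Gu\|^2$ has relative form bound zero with respect to $h$. By \eqref{eq:g} and \eqref{eq:modulus} below, the same is true with respect to $m$. Let $(A,a)$ stand for either $(H,h)$ or $(M,m)$. For $\lambda\geq0$ the form $a[u]-\lambda\|Gu\|^2$ is then closed and lower semi-bounded on $\dom a$, and we write $A-\lambda G^*G$ for its operator.

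For a self-adjoint operator $T$, let $N(r,T)$ and $n(r,T)$ be the ranks of the spectral projections of $(-\infty,r)$ and $(r,\infty)$. With values in $[0,\infty]$, one has
\begin{equation}\label{eq:moments}
\tr T_-^\gamma=\gamma\int_0^\infty N(-\tau,T)\,\tau^{\gamma-1}\,d\tau \quad (\gamma>0)\,,
\qquad
\tr T_-^0:=\lim_{\tau\downarrow0}N(-\tau,T)\,.
\end{equation}

\begin{theorem}\label{main}
Let $\gamma,\alpha\geq0$ and $C>0$. If
\begin{equation}\label{eq:ass}
\tr(H-\lambda G^*G)_-^\gamma\leq C\lambda^\alpha \qquad\text{for all }\lambda\geq0\,,
\end{equation}
then
\begin{equation}\label{eq:main}
\tr(M-\lambda G^*G)_-^\gamma\leq C\left(\frac e\alpha\right)^\alpha\Gamma(\alpha+1)\,\lambda^\alpha \qquad\text{for all }\lambda\geq0\,.
\end{equation}
Here $(e/\alpha)^\alpha$ is read as $1$ for $\alpha=0$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:g} is contained in \cite[(2.6)]{Fr2} (take $v=0$ there). The other reality and positivity conditions on $G$ listed in that paper need not be assumed. The inclusion $\dom G\subset\dom h$ printed there is a misprint: the forms in \cite{Fr2}, like ours, require $G$ to be defined on $\dom h$ and $\dom m$.
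\end{remark}

\subsection{Proof of Theorem \ref{main}}

We deduce the theorem from the following comparison of averages, which takes the place of \cite[Lem.~2.6]{Fr2} and is proved in the next subsection.

\begin{lemma}\label{average}
For all $\tau,s>0$ and all odd integers $p\geq3$,
\begin{equation}\label{eq:average}
\int_0^\infty \frac{N(-\tau,M-\mu G^*G)}{(1+\mu/s)^p}\,d\mu
\leq \int_0^\infty \frac{N(-\tau,H-\mu G^*G)}{(1+\mu/s)^p}\,d\mu\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Put $F_A(\mu):=\tr(A-\mu G^*G)_-^\gamma$. By \eqref{eq:moments} and Tonelli's theorem (monotone convergence if $\gamma=0$), we may replace the counting functions in \eqref{eq:average} by $F_M$ and $F_H$. Given $t>0$, we take $s=p/t$ and use \eqref{eq:ass} and $e^{-t\mu}\leq(1+t\mu/p)^{-p}$ to get
$$
\int_0^\infty F_M(\mu)e^{-t\mu}\,d\mu\leq C\int_0^\infty \mu^\alpha(1+t\mu/p)^{-p}\,d\mu\,.
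$$
The last integrand is integrable for $p>\alpha+1$ and decreases to $\mu^\alpha e^{-t\mu}$ as $p\to\infty$. Since $F_M$ is non-decreasing, we conclude that
\begin{equation}\label{eq:laplace}
F_M(\lambda)\leq te^{t\lambda}\int_0^\infty F_M(\mu)e^{-t\mu}\,d\mu\leq C\,\Gamma(\alpha+1)\,t^{-\alpha}e^{t\lambda}\,.
\end{equation}
The infimum of $t^{-\alpha}e^{t\lambda}$ over $t>0$ is $(e/\alpha)^\alpha\lambda^\alpha$, which gives \eqref{eq:main}.
\end{proof}

\subsection{Proof of Lemma \ref{average}}

The diamagnetic inequality enters through the next lemma, in which $G$ plays no role. We write $\sgn u=u/|u|$ where $u\neq0$, and $\sgn u=0$ elsewhere.

\begin{lemma}\label{exchange}
Let $u\in\dom m$ and $0\leq w\in\dom h$, and put
\begin{equation}\label{eq:swap}
u':=\min\{|u|,w\}\sgn u\,,\qquad w':=\max\{|u|,w\}\,.
\end{equation}
Then $u'\in\dom m$, $w'\in\dom h$ and $m[u']+h[w']\leq m[u]+h[w]$.
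\end{lemma}

\begin{proof}
Pointwise,
\begin{equation}\label{eq:pointwise}
|u'|^2+w'^2=|u|^2+w^2\,,\qquad |u-u'|=w'-w\,,\qquad |u+u'|\leq w'+w\,.
\end{equation}
Hence, by \eqref{eq:dom},
\begin{align*}
(u,e^{-tM}u)-(u',e^{-tM}u')&=\re\big(u+u',e^{-tM}(u-u')\big)\\
&\leq\big(w'+w,e^{-tH}(w'-w)\big)\\
&=(w',e^{-tH}w')-(w,e^{-tH}w)\,.
\end{align*}
Together with the first identity in \eqref{eq:pointwise} this gives
$$
(u',(1-e^{-tM})u')+(w',(1-e^{-tH})w')\leq(u,(1-e^{-tM})u)+(w,(1-e^{-tH})w)\,.
$$
Now divide by $t$ and let $t\downarrow0$. By the spectral theorem, $t^{-1}(v,(1-e^{-tA})v)$ is non-negative and increases to $a[v]$ if $v\in\dom a$, and to $\infty$ otherwise.
\end{proof}

The case $w=0$ shows that, for $a=m$,
\begin{equation}\label{eq:modulus}
|u|\in\dom h\quad\text{and}\quad h[|u|]\leq a[u]\qquad\text{for all }u\in\dom a\,.
\end{equation}
This holds for $a=h$ as well. Indeed, $e^{-tH}$ preserves positivity by \eqref{eq:dom}, so $|e^{-tH}f|\leq e^{-tH}|f|$, and the lemma applies with $H$ in place of $M$.

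\begin{proof}[Proof of Lemma \ref{average}]
We make $\dom a$ a Hilbert space with the norm
$$
\|u\|_A^2:=s^{-1}\left(a[u]+\tau\|u\|^2\right)+\|Gu\|^2\,,
$$
which is equivalent to the form norm. Let $G_A$ be $G$, regarded as a contraction from this space to $L_2(Y)$, and let
$$
B_A:=G_AG_A^*\,.
$$
Both $B_H$ and $B_M$ act in $L_2(Y)$, and $0\leq B_A\leq1$.

\emph{Step 1. The integrals in \eqref{eq:average} are traces.}
For $\mu>0$ the inequality $a[u]-\mu\|Gu\|^2<-\tau\|u\|^2$ is the same as $\|G_Au\|^2>r\|u\|_A^2$, where $r=(1+\mu/s)^{-1}$. The variational principle therefore gives
$$
N(-\tau,A-\mu G^*G)=n(r,G_A^*G_A)=n(r,B_A)\,.
$$
Consequently, with values in $[0,\infty]$,
\begin{equation}\label{eq:trace}
\int_0^\infty \frac{N(-\tau,A-\mu G^*G)}{(1+\mu/s)^p}\,d\mu
=s\int_0^1 n(r,B_A)\,r^{p-2}\,dr=\frac s{p-1}\tr B_A^{p-1}\,.
\end{equation}

\emph{Step 2. One has $|B_Mf|\leq B_H|f|$ for all $f\in L_2(Y)$.}
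The vector $G_A^*f$ is the unique minimizer over $v\in\dom a$ of
$$
J_A(v,f):=\|v\|_A^2-2\re(f,Gv)=\|v-G_A^*f\|_A^2-\|G_A^*f\|_A^2\,.
$$
Let $u:=G_M^*f$ and $w:=G_H^*|f|$. By \eqref{eq:g} and \eqref{eq:modulus}, $J_H(|w|,|f|)\leq J_H(w,|f|)$. Thus $w=|w|\geq0$, and we can define $u'$ and $w'$ by \eqref{eq:swap}.

The maximum and minimum of real numbers $x,y$ are $\frac12(x+y\pm|x-y|)$, so \eqref{eq:g} implies
$$
Gw'=\max\{|Gu|,Gw\}\,,\qquad |Gu'|=\min\{|Gu|,Gw\}\,.
$$
Hence $\|Gu'\|^2+\|Gw'\|^2=\|Gu\|^2+\|Gw\|^2$. Combining this with Lemma~\ref{exchange} and \eqref{eq:pointwise}, we find
$$
\|u'\|_M^2+\|w'\|_H^2\leq\|u\|_M^2+\|w\|_H^2\,.
$$
Moreover, $|G(u-u')|=G|u-u'|=G(w'-w)$, and so
$$
\re(f,Gu)+(|f|,Gw)\leq\re(f,Gu')+(|f|,Gw')\,.
$$
The last two inequalities yield
$$
J_M(u',f)+J_H(w',|f|)\leq J_M(u,f)+J_H(w,|f|)\,.
$$
Since $u$ and $w$ are the unique minimizers, $w'=w$. Therefore
$$
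|B_Mf|=|Gu|\leq Gw'=Gw=B_H|f|\,.
$$

\emph{Step 3. Comparison of the traces.}
By Step 2, $B_H$ preserves positivity, and by iteration $S:=B_M^{(p-1)/2}$ and $T:=B_H^{(p-1)/2}$ satisfy $|Sf|\leq T|f|$. This implies $\tr S^2\leq\tr T^2$, which by \eqref{eq:trace} is the assertion. The implication is standard \cite[Thm.~2.13]{Si}, and we recall the reason. We may suppose that $T$ is Hilbert--Schmidt, with kernel $T(y,y')$. For orthonormal $f_1,\dots,f_k$ and a unit vector $c\in\C^k$,
$$
\Big|\sum_j c_j(Sf_j)(y)\Big|\leq\Big(T\Big|\sum_j c_jf_j\Big|\Big)(y)\leq\|T(y,\cdot)\|\qquad\text{for a.e. }y\,.
$$
Taking the supremum over a countable dense set of $c$, squaring and integrating, we obtain $\sum_j\|Sf_j\|^2\leq\tr T^2$, as required.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{An improvement for moments of positive order}\label{sec:improve}

The first inequality in \eqref{eq:laplace} uses nothing but the monotonicity of $F_M$. For $\gamma>0$ it can be improved by the factor $(\gamma/e)^\gamma/\Gamma(\gamma+1)<1$. This leads to the following result, which for $G=I$ is \cite[Thm.~2.7]{Fr2}.

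\begin{theorem}\label{improved}
In the setting of Subsection~\ref{sec:setting}, let \eqref{eq:ass} hold with some $\gamma>0$ and $\alpha\geq 0$. Then, for all $\lambda\geq0$,
$$
\tr(M-\lambda G^*G)_-^\gamma\leq C\left(\frac\gamma e\right)^\gamma\left(\frac e\alpha\right)^\alpha\frac{\Gamma(\alpha+1)}{\Gamma(\gamma+1)}\,\lambda^\alpha\,.
$$
\end{theorem}

We need an inequality for matrices. That it should reduce to the scalar case is suggested by Hein\"avaara's tracial joint spectral measures \cite{He}, but Jensen's inequality is enough to prove it.

\begin{lemma}\label{matrix}
For positive definite $k\times k$ matrices $E$ and $W$ and for $\gamma>0$,
\begin{equation}\label{eq:matrix}
\int_\R\tr(E+rW)_+^\gamma\,e^{-r}\,dr\geq\left(\frac e\gamma\right)^\gamma\Gamma(\gamma+1)\tr E^\gamma\,.
\end{equation}
\end{lemma}

\begin{proof}
If $k=1$, the integral equals $\Gamma(\gamma+1)W^\gamma e^{E/W}$, and \eqref{eq:matrix} follows from $e^x\geq(ex/\gamma)^\gamma$ for $x>0$. This settles the case where both matrices are diagonal, to which we reduce the general one.

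If $\gamma\geq1$, choose an orthonormal basis in which $E$ is diagonal. Since $x\mapsto x_+^\gamma$ is convex, replacing $W$ by its diagonal part does not increase the left side of \eqref{eq:matrix}.

If $\gamma<1$, choose an orthonormal basis in which $W$ is diagonal, and let $D$ be the diagonal part of $E$. By concavity, $\tr D^\gamma\geq\tr E^\gamma$. For $\tau>0$ put $Z:=W^{-1/2}(E-\tau)W^{-1/2}$. Then $n(\tau,E+rW)=n(-r,Z)$ by Sylvester's law of inertia, and so
$$
\int_\R n(\tau,E+rW)e^{-r}\,dr=\tr e^Z\geq\sum_je^{Z_{jj}}=\int_\R n(\tau,D+rW)e^{-r}\,dr\,.
$$
Integrating against $\gamma\tau^{\gamma-1}\,d\tau$, we see that replacing $E$ by $D$ does not increase the left side of \eqref{eq:matrix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{improved}]
Let $\lambda,t>0$. By Theorem~\ref{main} the negative spectrum of $M-\lambda G^*G$ is discrete. Take finitely many orthonormal eigenfunctions with negative eigenvalues, and let $E$ and $W$ be the matrices of the forms $\lambda\|Gu\|^2-m[u]$ and $t^{-1}\|Gu\|^2$ with respect to them. Then $t\lambda W\geq E>0$. The matrix $E+rW$ represents $\mu\|Gu\|^2-m[u]$ with $\mu=\lambda+r/t$. Thus $\tr(E+rW)_+^\gamma$ vanishes for $\mu\leq0$ and, by the variational principle, is at most $F_M(\mu)$ for $\mu>0$. Lemma~\ref{matrix} and the second inequality in \eqref{eq:laplace} give
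$$
\left(\frac e\gamma\right)^\gamma\Gamma(\gamma+1)\tr E^\gamma\leq te^{t\lambda}\int_0^\infty F_M(\mu)e^{-t\mu}\,d\mu\leq C\,\Gamma(\alpha+1)\,t^{-\alpha}e^{t\lambda}\,.
$$
It remains to take the supremum over the finite families of eigenfunctions and the infimum over $t$.
\end{proof}

\begin{example}
Let $X=Y$ and let $V\leq0$ be a potential with relative form bound zero with respect to $H$. Multiplication by $\sqrt{V_-}$ on its maximal domain satisfies \eqref{eq:g}, and by \eqref{eq:modulus} this domain contains $\dom m$. For eigenvalue sums of second order operators in three dimensions one has $\gamma=1$ and $\alpha=5/2$, and Theorem~\ref{improved} lowers the factor multiplying $C$ from about $4.10$ to about $1.51$. This applies, for instance, to the magnetic Hardy--Lieb--Thirring inequality in \cite[Thm.~1.1]{Fr1}.
\end{example}

\end{document}
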